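# A short proof of the Burgess bound for generalized arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsetri and Shao proved that a nontrivial character modulo $p$ has power-saving cancellation on every proper generalized arithmetic progression of rank $2$ and size at least $p^{1/4+\varepsilon}$. We give a short proof that works in every rank. Their multiplicative energy estimate is replaced by a counting lemma that needs only a determinant and the pigeonhole principle. The only result quoted is Weil's bound. An independent appendix gives an elementary proof of the energy estimate, also in every rank.

## 1. Introduction

Let $p$ be prime and let $\chi$ be a nontrivial multiplicative character of $\mathbb F_p$, with $\chi(0)=0$. A *generalized arithmetic progression* (GAP) of rank $d$ with *sides* $H_1,\dots,H_d$ is a set
$$A=\{a_0+a_1x_1+\dots+a_dx_d:\ x_i\in\mathbb Z,\ 1\le x_i\le H_i\}\subset\mathbb F_p,$$
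where the $H_i$ are positive integers and $a_1,\dots,a_d\ne0$. It is *proper* if $|A|=H_1\cdots H_d$.

**Theorem 1.** *Let $d\ge1$ and $0<\varepsilon<1/4$. If $A\subset\mathbb F_p$ is a proper GAP of rank $d$ with $|A|\ge p^{1/4+\varepsilon}$, then*
$$\Big|\sum_{x\in A}\chi(x)\Big|\ll_{d,\varepsilon}p^{-\delta}|A|,\qquad \delta=\frac{\varepsilon^2}{48d^2}.$$

The case $d=2$ is the main theorem of Alsetri and Shao [1, Theorem 1.1]. The restriction $\varepsilon<1/4$ loses nothing, since decreasing $\varepsilon$ weakens the hypothesis.

### Previous results

The case $d=1$ is due to Burgess [3]. In arbitrary fixed rank, Chang [4] obtained cancellation for $|A|\ge p^{2/5+\varepsilon}$. The exponent was lowered to $1/3$ by Volostnov [13] and by Schoen and Shkredov [11].

Alsetri and Shao reached $1/4$ in rank $2$ by proving the energy bound
$$E_\times(A):=\#\{(x_1,x_2,x_3,x_4)\in A^4:x_1x_2=x_3x_4\}\ll\Big(|A|^2+\frac{|A|^4}p\Big)\log p. \tag{1}$$
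They conjectured (1) in every fixed rank. Their proof follows Konyagin's lattice method [8], which is also used in [5, 7]. It requires Minkowski's second theorem, Mahler's transference theorem, a new bound for Bohr sets, an embedding theorem for GAPs, and a case analysis of four successive minima.

Recently Lewko [9] proved a Szemerédi–Trotter theorem in arbitrary fields. By the argument of Elekes and Ruzsa [6], incidence bounds of that strength control the multiplicative energy of sets with small sumset. This offers a second route through the energy, with no restriction on the rank. We therefore claim novelty for the proofs below, rather than priority for the statements in higher rank.

### What is new

No energy estimate is needed for Theorem 1. Burgess's method only requires that few ratios $x/y$ fall in one exceptional set of size about $\sqrt p$. Lemma 2 proves this directly. It uses no successive minima, dual lattices, Bohr sets, incidence theorems or dyadic decomposition, and it has no cases. Sections 2 and 3 contain the whole proof. Unlike [1], we do not assume Burgess's theorem for intervals.

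The shifting argument and moment bound in Section 3 are the standard ones of Burgess's method. The lattices $L_z$, and the fact that a short vector lies in at most one of them, come from [8] and [1]. Forcing a determinant to vanish by divisibility is a classical device, as is Minkowski's trick of sorting lattice points into residue classes.

The appendix proves (1) in every rank, so both theorems of [1] are recovered. It is not used in the proof of Theorem 1.

## 2. Ratios do not concentrate on small sets

**Lemma 2.** *Let $k,q$ be positive integers. Let $A,B\subset\mathbb F_p$ be proper GAPs of rank $k$, with all sides at least $q$, such that $(2k)!\,|A||B|\le p$. Then for every $U\subset\mathbb F_p$,*
$$\sum_{z\in U}\#\{(x,y)\in A\times B:x=zy\}\le q^{2k-1}|U|+\frac{9^k|A||B|}{q}.$$

*Proof.* Put $n=2k$. By properness, $A\times B$ is parametrized bijectively by a box $Q=\prod_{i=1}^n\{1,\dots,N_i\}$ through $v\mapsto(a_0+\alpha(v),\,b_0+\beta(v))$, where
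$$\alpha(v)=a_1v_1+\dots+a_kv_k,\qquad \beta(v)=b_1v_{k+1}+\dots+b_kv_n.$$
Let $Q_z\subset Q$ correspond to the pairs with $x=zy$. Then
$$Q_z-Q_z\subset L_z:=\{w\in\mathbb Z^n:\alpha(w)=z\beta(w)\}.$$

Take any $n$ vectors in $Q_z-Q_z$. They satisfy a common nontrivial linear equation modulo $p$, so their determinant is divisible by $p$. Its absolute value is less than $n!\,N_1\cdots N_n\le p$, so it is zero. Thus $Q_z-Q_z$ generates a free abelian group of rank at most $n-1$. Hence **$Q_z$ meets at most $q^{n-1}$ residue classes modulo $q$.**

Let
$$W=\{w\in\mathbb Z^n\setminus\{0\}:|w_i|<N_i/q\text{ for all }i\}.$$
Some residue class contains at least $|Q_z|/q^{n-1}$ points of $Q_z$. Subtract one of these points from the others and divide by $q$. Since $q\le|A|<p$, the integer $q$ is invertible modulo $p$, so the resulting vectors lie in $W\cap L_z$. Therefore
$$|Q_z|\le q^{n-1}\big(1+|W\cap L_z|\big). \tag{2}$$

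The sets $W\cap L_z$ are pairwise disjoint. Indeed, a vector $w$ in two of them has $\alpha(w)=\beta(w)=0$. But $w$ is a difference of two distinct points of $Q$, and the parametrization is injective.

Finally, $|W|\le\prod_i(2N_i/q+1)\le3^n|A||B|/q^n$. Summing (2) over $z\in U$ proves the lemma. ∎

## 3. Proof of Theorem 1

We use the following form of Weil's bound [10, Theorem 5.41].

> If $\chi$ has order $m>1$, and $f\in\mathbb F_p[X]$ is monic, is not an $m$-th power, and has $\ell$ distinct roots in $\overline{\mathbb F}_p$, then $\big|\sum_{z\in\mathbb F_p}\chi(f(z))\big|\le(\ell-1)\sqrt p$.

Implied constants in this section depend on $d$ and $\varepsilon$, and we may assume that $p$ is large. Set
$$q=\lfloor p^{\varepsilon/(6d)}\rfloor,\qquad r=\lceil3d/\varepsilon\rceil,$$
so that $q^{6d}\le p^\varepsilon$ and $q^r\gg\sqrt p$.

**Step 1: the exceptional set.** Define
$$F(z)=\Big|\frac1q\sum_{t=1}^q\chi(z+t)\Big|,\qquad U=\{z\in\mathbb F_p:F(z)>q^{-1/(2r)}\}.$$
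Expand $\sum_zF(z)^{2r}$ as a sum over tuples $(t_1,\dots,t_{2r})$, writing $\bar\chi=\chi^{m-1}$. If some value occurs exactly once in the tuple, Weil's bound shows that the sum over $z$ is $O(\sqrt p)$. The other tuples take at most $r$ distinct values, so there are $O(q^r)$ of them. Hence
$$\sum_zF(z)^{2r}\ll\sqrt p+pq^{-r}\ll\sqrt p,\qquad\text{and so}\qquad |U|\ll q\sqrt p. \tag{3}$$

**Step 2: subdividing $A$.** It suffices to prove the bound for each piece of a partition of $A$. While a piece has more than $\sqrt p$ elements, cut its longest side as evenly as possible. Each part keeps at least a third of the elements, and $\sqrt p/3\ge p^{1/4+\varepsilon}$. So all pieces end with size between $p^{1/4+\varepsilon}$ and $\sqrt p$.

Now split each piece further by fixing every coordinate whose side is less than $q^3$. This divides its size by at most $q^{3d}$. We may therefore assume that $A$ is a proper GAP of rank $k$, with $1\le k\le d$, such that
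$$H_1,\dots,H_k\ge q^3,\qquad q^{3d}p^{1/4}\le|A|\le\sqrt p.$$

**Step 3: shifting.** Let
$$B=\{a_1y_1+\dots+a_ky_k:1\le y_i\le\lfloor H_i/q^2\rfloor\}.$$
Since $A$ is proper, $B$ is proper and $0\notin B$. The sides of $B$ are at least $q$, and $|B|\asymp|A|q^{-2k}$. Thus
$$q^{4k}\sqrt p\ll|A||B|\le pq^{-2k}\le p/(2k)!. \tag{4}$$

For $y\in B$ and $1\le t\le q$, translation by $ty$ moves the $i$-th coordinate of $A$ by at most $H_i/q$. Hence
$$\sum_{x\in A}\chi(x)=\sum_{x\in A}\chi(x+ty)+O(|A|/q).$$
Averaging over $y$ and $t$, and using $\chi(x+ty)=\chi(y)\chi(x/y+t)$, gives
$$\frac1{|A|}\Big|\sum_{x\in A}\chi(x)\Big|\le\frac1{|A||B|}\sum_{x\in A,\ y\in B}F(x/y)+O(1/q). \tag{5}$$

By Lemma 2, (3) and (4), the proportion of pairs $(x,y)$ with $x/y\in U$ is at most
$$\frac{q^{2k-1}|U|}{|A||B|}+\frac{9^k}q\ll\frac1q.$$
For these pairs $F(x/y)\le1$, and for all others $F(x/y)\le q^{-1/(2r)}$. Since $r\le4d/\varepsilon$, the right side of (5) is
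$$\ll q^{-1/(2r)}\ll p^{-\varepsilon/(12dr)}\le p^{-\varepsilon^2/(48d^2)}.$$
This proves Theorem 1. ∎

## Appendix. The energy bound in every rank

This appendix is independent of Sections 2 and 3. Implied constants depend only on the rank or dimension.

**Theorem 3.** *Every GAP $A\subset\mathbb F_p$ of rank $d$, proper or not, satisfies*
$$E_\times(A)\ll_d|A|^2\log(2|A|)+|A|^4/p.$$

For $X\subset\mathbb F_p$ and $M\ge1$, put
$$Z(X,M)=\{z\in\mathbb F_p:|X+zX|\le M|X|\}.$$
We aim to show that $|Z(X,M)|\ll M^2$ for progressions $X$. A standard double count (compare [2]) does this when $|X|$ is comparable to $M$ or to $p/M$. Otherwise we shrink or enlarge $X$ until it reaches one of these sizes or its rank drops.

**Lemma 4.** *If $2M\le|X|\le p/(2M)$, then $|Z(X,M)|\le2M\min(|X|,\,p/|X|)$.*

*Proof.* Let $e(z)$ count the solutions of $a+zb=a'+zb'$ in $X$. Separating $b\ne b'$ from $b=b'$ gives $\sum_ze(z)\le|X|^4+p|X|^2$. By Cauchy–Schwarz,
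$$e(z)\ge|X|^4/|X+zX|\ge e_0:=\max(|X|^2,|X|^4/p).$$
For $z\in Z(X,M)$ we have $e(z)\ge|X|^3/M\ge2e_0$. Therefore
$$|Z(X,M)|\,\frac{|X|^3}{2M}\le\sum_z(e(z)-e_0)\le\min(|X|^4,\,p|X|^2).\qquad∎$$

A *body* is a compact convex set $K=-K\subset\mathbb R^n$ with nonempty interior. The next lemma and the rank reduction used below are standard (compare [12, Chapter 3]). We include proofs.

**Lemma 5.** *Let $L$ be a subgroup of $\mathbb Z^n$, let $K$ be a body, and write $L(t)=L\cap tK$. For all $t>0$:*

*(a) $L(2t)$ is covered by $O(1)$ translates of $L(t)$ by elements of $L$.*

*(b) $|\psi(L(t))|\cdot|L(t)\cap\ker\psi|\asymp|L(t)|$ for every homomorphism $\psi:L\to\mathbb F_p$.*

*(c) $|L(t)|\gg t^s|L(1)|$, where $s$ is the dimension of the span of $L(1)$.*

*Proof.* (a) By volume packing, $O(1)$ translates of $(t/2)K$ cover $2tK$. Any two points of $L$ in one such translate differ by an element of $L(t)$.

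(b) Each element of $\psi(L(t))$ has at most $|L(2t)\cap\ker\psi|$ preimages in $L(t)$, and at least $|L(t)\cap\ker\psi|$ preimages in $L(2t)$. Apply (a) to $\ker\psi$ and to $L$.

(c) Intersecting $L$ with the span of $L(1)$, we may assume that $L\cong\mathbb Z^s$. For an integer $q\ge1$ there are then $q^s$ classes modulo $qL$. Pigeonholing, subtracting and dividing by $q$ gives $|L(2/q)|\ge q^{-s}|L(1)|$. Taking $q=\lceil2/t\rceil$ settles $t\le1$.

Next choose linearly independent $w_1,\dots,w_s\in L(1)$. Each class has a representative $\sum c_iw_i$ with real $0\le c_i<q$. Adding $\{qv:v\in L(1)\}$ to these representatives gives $|L((s+1)q)|\ge q^s|L(1)|$. Taking $q=\lceil t\rceil$ and using (a) settles $t\ge1$. ∎

A *convex progression of rank $d$* is a set $P=\varphi(\mathbb Z^d\cap K)$, where $K\subset\mathbb R^d$ is a body and $\varphi:\mathbb Z^d\to\mathbb F_p$ is a homomorphism. We write $P_t=\varphi(\mathbb Z^d\cap tK)$.

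**Proposition 6.** *For each $d$ there is $C_d\ge2$ with the following property. If $P$ is a convex progression of rank $d$, $M\ge1$, and $C_dM\le|P|\le p/(C_dM)$, then $|Z(P,M)|\ll M^2$.*

*Proof.* We use induction on $d$. The case $d=0$ is vacuous. Let $d\ge1$ and let $C=C_d$ be large. Implied constants below do not depend on $C$.

We have $P_t=\{0\}$ for small $t$ and $P_t=\mathbb F_p$ for large $t$. Among the numbers $t=2^j$ with $j\in\mathbb Z$, let $t_-$ be the least with $|P_t|\ge CM$, and let $t_+$ be the greatest with $|P_t|\le p/(CM)$. Then $t_-\le1\le t_+$, and by Lemma 5(a),
$$|P_{t_-}|\asymp CM,\qquad|P_{t_+}|\asymp p/(CM). \tag{6}$$

Let $\sigma$ be the least $t$ for which $\mathbb Z^d\cap tK$ spans $\mathbb R^d$. Let $\tau$ be the least $t$ for which $tK$ contains a nonzero vector of $\ker\varphi$. Call $t\in[t_-,t_+]$ *terminal* if $t=t_\pm$, or $t\le\sigma$, or $t\ge\tau$.

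*Claim 1. For some $\kappa=\kappa(d)\ge1$, the set $Z(P,M)$ is covered by at most two sets $Z(P_t,\kappa M)$ with $t$ terminal.*

This is clear if $1$ is terminal, so assume $\sigma<1<\tau$. Fix $z$. Put $N(t)=|\mathbb Z^d\cap tK|$, and let $R(t)$ count the pairs $(v,w)\in(\mathbb Z^d\cap tK)^2$ with $\varphi(v)+z\varphi(w)=0$.

Let $\sigma\le t\le\tau$. Since $\ker\varphi\cap(t/2)K=\{0\}$, Lemma 5(a) and (b) give
$$|P_t|\asymp N(t),\qquad|P_t+zP_t|\asymp N(t)^2/R(t).$$
Lemma 5(c) gives $R(t)\gg t^sR(1)$, where $s=s(z)$ does not depend on $t$. Applied to the body $tK$ at scale $1/t$, it also gives $N(1)\gg t^{-d}N(t)$. Hence
$$\frac{|P_t+zP_t|}{|P_t|}\ll t^{d-s}\,\frac{|P+zP|}{|P|}.$$
Take $t=\max(t_-,\sigma)$ if $s\le d$, and $t=\min(t_+,\tau)$ if $s>d$. In either case $t$ is terminal and $t^{d-s}\le1$. This proves Claim 1.

*Claim 2. If $C$ is large enough and $t$ is terminal, then $|Z(P_t,\kappa M)|\ll CM^2$.*

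For $t=t_\pm$ this follows from Lemma 4 and (6), once $C\ge2\kappa$. In the other cases we find a convex progression $P'$ of rank $d-1$ with
$$P_{t/2}\subset P'\subset P_{2t}. \tag{7}$$

If $t\le\sigma$, then $\mathbb Z^d\cap(t/2)K$ lies in a rational hyperplane, and we take $P'=P_{t/2}$.

If $t\ge\tau$, choose a nonzero $u\in\ker\varphi\cap\tau K$. This vector is primitive. Otherwise $u=ju'$ with $j>1$ and $u'\in\mathbb Z^d$, and $\varphi(u')\ne0$ by the minimality of $\tau$. Then $p\mid j$, so the multiples of $u'$ in $tK$ give $P_t=\mathbb F_p$, contradicting $t\le t_+$.

After a change of basis of $\mathbb Z^d$, we may thus assume that $u=(0,\dots,0,1)$. Let $\pi$ delete the last coordinate. Then $\varphi=\varphi'\circ\pi$ for a homomorphism $\varphi'$, and we take $P'=\varphi'(\mathbb Z^{d-1}\cap\pi(tK))\supset P_t$. If $v\in\mathbb Z^{d-1}$ and $(v,c)\in tK$, then $(v,\lfloor c\rfloor)\in2tK$. This proves (7).

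By (7) and Lemma 5(a), we have $|P'|\asymp|P_t|$ and $|P'+zP'|\ll|P_t+zP_t|$ for all $z$. So $Z(P_t,\kappa M)\subset Z(P',\kappa'M)$ for some $\kappa'=\kappa'(d)\ge1$. Since $CM\le|P_t|\le p/(CM)$, the induction hypothesis applies to $P'$ and $\kappa'M$ when $C$ is large enough in terms of $d$. This proves Claim 2, and the proposition follows. ∎

*Proof of Theorem 3.* The set $P=A-A$ is a convex progression of rank $d$. Also $A+P$ is covered by $3^d$ translates of $A$, so $|A|\le|P|\le|A+P|\le3^d|A|$.

Let $\nu(z)$ count the pairs $(x,y)\in A^2$ with $y\ne0$ and $x=zy$. Then
$$\nu(z)\le|A|,\qquad\sum_z\nu(z)\le|A|^2,\qquad E_\times(A)\le\sum_z\nu(z)^2+4|A|^2.$$
Every element $a-zb$ of $P-zP=P+zP$ has at least $\nu(z)$ representations $(a+x)-z(b+y)$ with both entries in $A+P$. Hence
$$\nu(z)\,|P+zP|\le9^d|A|^2.$$

Put $T_0=27^dC_d(1+|A|^2/p)$. For $T_0\le T\le|A|$, Proposition 6 applies with $M=9^d|A|/T$ and gives
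$$\#\{z:\nu(z)\ge T\}\le|Z(P,M)|\ll|A|^2/T^2.$$
So each of the $O(\log(2|A|))$ dyadic ranges of $\nu$ above $T_0$ contributes $O(|A|^2)$ to $\sum_z\nu(z)^2$. The terms with $\nu(z)<T_0$ contribute at most $T_0|A|^2\ll|A|^2+|A|^4/p$. ∎

## References

1. A. Alsetri and X. Shao, *Burgess-type character sum estimates over generalized arithmetic progressions of rank 2*, arXiv:2509.07765.
2. J. Bourgain, N. Katz and T. Tao, *A sum-product estimate in finite fields, and applications*, Geom. Funct. Anal. 14 (2004), 27–57.
3. D. A. Burgess, *On character sums and primitive roots*, Proc. London Math. Soc. (3) 12 (1962), 179–192.
4. M.-C. Chang, *On a question of Davenport and Lewis and new character sum bounds in finite fields*, Duke Math. J. 145 (2008), 409–442.
5. A. Chattopadhyay, *Burgess-type volume dependent bounds for character sums over $\mathbb F_{p^n}$*, arXiv:2602.22167.
6. G. Elekes and I. Z. Ruzsa, *Few sums, many products*, Studia Sci. Math. Hungar. 40 (2003), 301–308.
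7. B. Kerr, *Some multiplicative equations in finite fields*, arXiv:1903.08841.
8. S. V. Konyagin, *Estimates of character sums in finite fields*, Math. Notes 88 (2010), 503–515.
9. M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, arXiv:2609.27023.
10. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
11. T. Schoen and I. D. Shkredov, *Character sums estimates and an application to a problem of Balog*, arXiv:2004.01885.
12. T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
13. A. S. Volostnov, *On some double sums with multiplicative characters*, arXiv:1712.09355.
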